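\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SCA}{\Sigma^{1-}_{2}\mbox{\rm -CA}}
\newcommand{\PCA}{\Pi^{1}_{1}\mbox{\rm -CA}_{0}}
\newcommand{\ID}{\Pi^{0-}_{2}\mbox{\rm -ID}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\KPP}{{\sf KP}\Pi_{4}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\bprf}{\noindent{\it Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Wellfoundedness proof with a $\Pi^{0}_{2}$-operator, and the exact strength of the notation systems $OT_{N}$}
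\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arai showed that $\SCA+\PCA$ proves the wellfoundedness of his notation system $OT_{N}$ for each $N$.
We show that $\SCA+\ACA$ proves it for all $N$ at once.
We also find the exact strength of these systems: their limit $\psi_{\Omega}(\Omega_{\mS+\omega})$ is the proof-theoretic ordinal of $\PCA$ with parameter free non-monotone $\Pi^{0}_{2}$-inductive definitions.
It lies below the ordinal of $\Pi_{4}$-reflection and, contrary to what has been claimed, is not the ordinal of $\SCA+\PCA$.
\end{abstract}

\section{Introduction}
Arai \cite{A} defines computable notation systems $OT_{N}$ $(0<N<\omega)$, designed for the analysis in \cite{stable} of the set theory ${\sf KP}\ell^{r}+(M\prec_{\Sigma_{1}}V)$ with one stable ordinal, and proves the following theorem.
Here $\SCA$ is comprehension for $\Sigma^{1}_{2}$-formulas without set parameters, and $Wo[X]$ says that $X$ is well ordered.

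\begin{theorem}[Arai]\label{th:arai}
For each $N$, $\SCA+\PCA\vdash Wo[OT_{N}]$.
\end{theorem}

As in \cite{A}, we write $\psi_{\Omega}(\Omega_{\mS+\omega})$ for the supremum of the order types of the initial segments $OT_{N}\cap\Omega$.
Theorem 1.3 of \cite{A} asserts that this is the proof-theoretic ordinal of both theories just mentioned, which would leave no room for a version uniform in $N$.
We obtain such a version, and we do so without $\Pi^{1}_{1}$-comprehension.
The schema $\ID$ below says that parameter free $\Pi^{0}_{2}$-inductive definitions reach closure, cf.\,subsection \ref{ss:theories}.

\begin{theorem}\label{th:wf}
\begin{enumerate}
\item\label{wf1} $\SCA+\ACA\vdash\forall N\,Wo[OT_{N}]$.
\item\label{wf2} For each $N$, $\ID+\PCA\vdash Wo[OT_{N}]$.
\item\label{wf3} $\KPP\vdash\forall N\,Wo[OT_{N}]$.
\end{enumerate}
\end{theorem}

The second statement is best possible.

\begin{theorem}\label{th:up}
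If $\ID+\PCA\vdash Wo[\lhd]$ for a computable well ordering $\lhd$, then its order type is less than that of $OT_{N}\cap\Omega$ for some $N$.
\end{theorem}

Let $|T|$ be the supremum of the order types of the computable orderings which $T$ proves to be well ordered.
Applying Theorems \ref{th:wf}.\ref{wf1} and \ref{th:wf}.\ref{wf3} to the ordered sum of the sets $OT_{N}\cap\Omega$ followed by one more point, we arrive at the following.

\begin{theorem}\label{th:main}
\[
\psi_{\Omega}(\Omega_{\mS+\omega})=|\ID+\PCA|<\min\{|\KPP|,\,|\SCA+\ACA|\}.
\]
\end{theorem}

The inequality contradicts Theorem 1.3 of \cite{A}.
What fails is the upper bound quoted there from \cite{stable}, when the values of $\psi_{\Omega}$ are understood, as in \cite{A}, to be order types of initial segments of $OT_{N}$.
We do not locate the failing step in \cite{stable}, and we do not determine $|\SCA+\PCA|$.
Rathjen's analysis \cite{R05} uses a different notation system and is not affected.
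The later papers \cite{pi11,piN} use modified or larger systems, about which we make no claim.

The reason for the weakness of $OT_{N}$ is as follows.
A collapsing term $\psi^{f}_{\pi}(a)$ carries a Mahlo degree $f$, and condition (10) of \cite{A} requires the maximal subterms of $f$ below $\mS$ to lie below the term itself.
A restriction of this kind also occurs in the system for $\Pi_{3}$-reflection in \cite{lect}, and it turns out that $\mS$ behaves like a $\Pi_{3}$-reflecting ordinal.
In place of the maximal distinguished set we use a set $\cW$ generated, one element at a time, by a $\Pi^{0}_{2}$-operator.
If this process stopped too early, the remaining candidates would form an infinite descending chain of collapses.
By the restriction, their degrees would descend in a well ordered set built from $\cW$.

The sets $\cC^{\alpha}(X)$ and $\cG(X)$ used below come from the method of distinguished sets \cite{B75,Setzer}, in the form of \cite{A}.
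Our Lemmas \ref{lem:closure} and \ref{lem:chain} are variants of Lemmas 3.36 and 3.26 of \cite{A}.
Wellfoundedness proofs by non-monotone operators are due to Arai \cite{nonmon1,nonmon2}, and the link between $\Pi^{0}_{2}$-operators and $\Pi_{3}$-reflection to Richter and Aczel \cite{RA}.
The closest earlier refinement of Theorem \ref{th:arai} is \cite{pi11}, which treats a variant of $OT_{1}$ in ${\sf KP}\omega+(M\prec_{\Sigma_{1}}V)$ by iterated Mahlo universes.
For Theorem \ref{th:up} we use Buchholz's operator controlled derivations \cite{B92} and Rathjen's elimination of $\Pi_{3}$-reflection \cite{R94}, with reflection rules modelled on those of \cite{lect}.

\subsection{$\Pi^{0}_{2}$-inductive definitions}\label{ss:theories}
Our reference for second order arithmetic is \cite{Simpson}.
Let $\cA(X,m)\equiv\forall x\exists y\,\theta(X,m,x,y)$, where $\theta$ is bounded and has no set variable other than $X$. Number parameters are allowed.
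Put $\cA(X)=\{m:\cA(X,m)\}$.
The axiom ${\rm ID}(\cA)$ states that there is a set $I$ with a prewellordering $\sqsubseteq$ such that, writing $I_{m}=\{k\in I:k\sqsubset m\}$,
\[
\forall m\in I\,\bigl[\{k\in I:k\sqsubseteq m\}=I_{m}\cup\cA(I_{m})\bigr]\quad\mbox{and}\quad\cA(I)\subset I .
\]
$\ID$ is the collection of these axioms.
$\KPP$ is Kripke--Platek set theory with Infinity, full Foundation and $\Pi_{4}$-reflection.

When ordinals are available, the stages of $\cA$ are $J^{\alpha}=\cA(J^{<\alpha})$, where $J^{<\alpha}=\bigcup_{\beta<\alpha}J^{\beta}$ and $J^{\leq\alpha}=J^{<\alpha}\cup J^{\alpha}$.
Let $\rho>0$. On any finite set of numbers, $J^{\leq\beta}$ agrees with $J^{<\rho}$ for all $\beta$ in a final segment of $\rho$. Therefore
\begin{equation}\label{eq:pi3}
\cA(J^{<\rho},m)\leftrightarrow\forall x\,\exists\alpha<\rho\,\exists y\,\forall\beta<\rho\,[\alpha\leq\beta\to\theta(J^{\leq\beta},m,x,y)].
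\end{equation}

Section \ref{sec:OT} collects what we need about $OT_{N}$.
Theorem \ref{th:wf} is proved in section \ref{sec:wf}, and Theorem \ref{th:up} in section \ref{sec:up}.
We write IH, MIH and SIH for the induction hypothesis and its main and subsidiary forms.

\section{The notation system $OT_{N}$}\label{sec:OT}
Items of \cite{A} are numbered as in its arXiv version.
We write $\mS_{n}$ for $\Omega_{\mS+n}$, so that $\mS_{0}=\mS$, and put $\mK=\mS_{N}$.
A term $\alpha$ has a length $\ell\alpha$ and a finite set $S(\alpha)$ of immediate subterms.
There are three kinds of terms \cite[Definition 2.20]{A}.
\begin{itemize}
\item $0$, sums $\alpha_{m}+\cdots+\alpha_{0}$, and Veblen terms $\varphi\beta\gamma$, all in normal form.
\item \emph{$\Omega$-terms}. These are the constants $\Omega,\mS_{0},\ldots,\mS_{N}$, and the terms $\Omega_{\kappa+n}$ with $\kappa\in\Psi_{N}$, $0<n\leq N$ and $S(\Omega_{\kappa+n})=\{\kappa\}$. Here $\Psi_{N}$ is a set of $\psi$-terms below $\mS$.
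\item \emph{$\psi$-terms} $\alpha=\psi^{f}_{\pi}(a)$, with \emph{argument} $a$, $pd(\alpha)=\pi$ and \emph{degree} $m(\alpha)=f$. The degree is a finite function on terms, $K(f)$ is the union of its domain and range, and $S(\alpha)=\{\pi,a\}\cup K(f)$. An empty degree is omitted.
\end{itemize}
The \emph{regular} terms are the $\Omega$-terms and the $\psi$-terms of non-empty degree, and $pd(\alpha)$ is always regular.
A regular $\psi$-term $\alpha$ belongs to $\Psi_{N}$ and has $pd(\alpha)\in\Psi_{N}\cup\{\mS\}$.
We write $\gamma\prec\eta$ if $\eta$ is obtained from $\gamma$ by one or more applications of $pd$.
A term is identified with the set of smaller terms, and $X<\alpha$ means $X\subset\alpha$.

\begin{definition}{\rm
\begin{enumerate}
\item $F_{\delta}(\alpha)=\{\alpha\}$ if $\alpha<\delta$, and $F_{\delta}(\alpha)=F_{\delta}(S(\alpha))$ otherwise, where $F_{\delta}(X)=\bigcup_{\beta\in X}F_{\delta}(\beta)$. Put $F(\alpha)=F_{\alpha}(\alpha)$.
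\item $\alpha\in\cH_{a}(\delta)$ iff either $\alpha<\delta$, or $S(\alpha)\subset\cH_{a}(\delta)$ and, in case $\alpha$ is a $\psi$-term, its argument is less than $a$.
\end{enumerate}}
\end{definition}

Thus $\alpha\in\cH_{a}(\delta)$ is the condition $K_{\delta}(\alpha)<a$ of \cite{A}.\footnote{Clauses 4 and 5 of Definition 2.20 in \cite{A} exclude from the second alternative the terms $\Omega_{\kappa+n}$, and the terms $\psi_{\pi}(b)$ with non-constant $\pi$. For the former this conflicts with Definition 2.6 there. All our proofs are valid with or without this exclusion.}
The hull $\cH_{a}(\delta)$ increases with $a$ and $\delta$, and contains a term iff it contains the strongly critical components of that term. Induction on $\ell\gamma$ gives
\begin{align}
\gamma\in\cH_{a}(\pi)\ \&\ F_{\pi}(\gamma)<\delta&\ \Rightarrow\ \gamma\in\cH_{a}(\delta),\label{eq:H1}\\
\gamma\in\cH_{a}(\delta)\ \&\ \delta\leq\pi&\ \Rightarrow\ F_{\pi}(\gamma)\subset\cH_{a}(\delta),\label{eq:H2}\\
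F_{\pi}(\gamma)<\delta\leq\pi&\ \Rightarrow\ F_{\pi}(\gamma)=F_{\delta}(\gamma).\label{eq:H3}
\end{align}

Beyond this description, we take only the following five facts from \cite{A}.
For $0<\xi<\mK$, let $\dg{\xi}$ be the degree with domain $\{1\}$ and value $\xi$.

\begin{description}
\item[(O1)] The order is linear and computable. The $\Omega$-terms and $\psi$-terms are strongly critical, and $+,\varphi$ obey the usual rules. $S(\alpha)<\alpha$ unless $\alpha$ is a $\psi$-term. We have $\Omega<\Omega_{\kappa+n}<\mS_{0}<\cdots<\mS_{N}$, and the terms $\Omega_{\kappa+n}$ are ordered lexicographically by $(\kappa,n)$.

\item[(O2)] A $\psi$-term $\alpha$ is less than $pd(\alpha)$. If $\delta<pd(\alpha)$ is not a $\psi$-term, then $\delta<\alpha\Leftrightarrow S(\delta)<\alpha$.

\item[(O3)] For $\beta=\psi^{g}_{\sigma}(b)$ and $\alpha=\psi^{f}_{\pi}(a)$, we have $\beta<\alpha$ iff one of the following holds, where $<_{lx}$ is the ordering $<^{0}_{lx}$ of degrees in \cite{A}.
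\begin{enumerate}
\item[(i)] $\sigma\leq\alpha$.
\item[(ii)] $b<a$, $\beta<\pi$ and $S(\beta)\subset\cH_{a}(\alpha)$.
\item[(iii)] $b>a$ and $S(\alpha)\not\subset\cH_{b}(\beta)$.
\item[(iv)] $b=a$, $\pi<\sigma$ and $\pi\notin\cH_{b}(\beta)$.
\item[(v)] $b=a$, $\pi=\sigma$, $K(g)\subset\cH_{a}(\alpha)$ and $g<_{lx}f$.
\item[(vi)] $b=a$, $\pi=\sigma$ and $K(f)\not\subset\cH_{b}(\beta)$.
\end{enumerate}

\item[(O4)] There is a computable map $f\mapsto o(f)\in OT_{N}$ such that each strongly critical component of $o(f)$ is $\mK$ or a component of a member of $K(f)$, and $g<_{lx}f\Rightarrow o(g)<o(f)$. If $\alpha=\psi^{f}_{\pi}(a)$ is regular and $\pi<\mS$, then $o(f)<o(m(\pi))$ and
\begin{equation}\label{eq:restr}
F_{\mS}(K(f))<\alpha .
\end{equation}

\item[(O5)] Each $\psi$-term $\alpha=\psi^{f}_{\pi}(a)$ satisfies $S(\alpha)\subset\cH_{a}(\alpha)$. Conversely, let $\alpha=\psi^{f}_{\pi}(a)$ be an expression with $a<\mK$ and $S(\alpha)\subset\cH_{a}(\alpha)$, where terms are compared with $\alpha$ by (O2) and (O3). Then $\alpha\in OT_{N}$ in each of these cases:
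\begin{enumerate}
\item[(a)] $f=\emptyset$ and $\pi\in\{\Omega,\mS_{1},\ldots,\mS_{N}\}$;
\item[(b)] $f=\dg{\xi}$ and $\pi=\mS$;
\item[(c)] $f=\dg{\zeta}$ and $m(\pi)=\dg{\xi}$, with $\zeta<\xi$ and $F_{\mS}(\zeta)<\alpha$.
\end{enumerate}
\end{description}

(O1) and (O2) are from Definition 2.6 and Lemma 2.22 of \cite{A}, and (O3) is its Proposition 2.14.
(O4) consists of Definition 2.15,\footnote{The coefficients $a_{i}$ and the value $f(0)$ are missing from the printed definition and have to be restored. The details of the calculus of degrees enter our proofs only through (O4) and (O5).} Lemmas 2.18 and 2.19, and condition (10).
(O5) is contained in clauses 5--7 of Definition 2.20; for (c) take $d=0$ and $c=1$ in clause 7.

As in \cite{A}, these finitary facts are used inside weak arithmetic, and their proofs are the same for all $N$.
For Theorem \ref{th:main} their truth is enough, since they are $\Pi^{0}_{1}$, and adding a true $\Pi^{0}_{1}$-sentence to $T$ does not change $|T|$.

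\begin{proposition}\label{prp:psi}
Let $\alpha=\psi^{f}_{\pi}(a)\in OT_{N}$.
\begin{enumerate}
\item\label{psi1} $\cH_{a}(\alpha)\cap\pi\subset\alpha$.
\item\label{psi2} $F_{\pi}(S(\alpha))=F(\alpha)$. In particular $F(\pi)\subset F(\alpha)$.
\item\label{psi3} If $\beta=\psi^{g}_{\sigma}(b)$ and $F(\alpha)<\beta<\alpha<\sigma$, then $S(\beta)\subset\cH_{a}(\alpha)$, and $(b,o(g))$ is lexicographically less than $(a,o(f))$.
\end{enumerate}
\end{proposition}
\bprf
\ref{psi1}. Let $\delta\in\cH_{a}(\alpha)\cap\pi$ be a shortest counterexample. Then $S(\delta)\subset\cH_{a}(\alpha)$.
If $\delta$ is a $\psi$-term, its argument is below $a$, and (ii) yields $\delta<\alpha$.
Otherwise $S(\delta)<\alpha$ by minimality, and (O2) yields $\delta<\alpha$.

\ref{psi2}. By (O5), (\ref{eq:H2}) and part \ref{psi1} we have $F_{\pi}(S(\alpha))<\alpha$. Now apply (\ref{eq:H3}).

\ref{psi3}. By (\ref{eq:H1}), $S(\alpha)\subset\cH_{a}(\beta)$. This excludes (iii), (iv) and (vi), while (i) is excluded by assumption. So (ii) or (v) holds, and (O4), (O5) give the claim.
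\eprf

The next proposition is needed only in section \ref{sec:up}.

\begin{proposition}\label{prp:exist}
In the converse part of {\rm (O5)} it suffices to assume $S(\alpha)\subset\cH_{a}(\pi)$ and, in case {\rm (c)}, $F_{\mS}(\zeta)<\pi$.
\end{proposition}
\bprf
By (\ref{eq:H1}) and (\ref{eq:H3}) it is enough to show $F_{\pi}(S(\alpha))<\alpha$.
Call an occurrence of a term $\delta<\pi$ in a member of $S(\alpha)$ \emph{exposed} if each subterm of that member properly containing it is greater than $\delta$.
The members of $F_{\pi}(S(\alpha))$ are exposed, and if $\delta$ is exposed, so are the members of $F(\delta)$.
We show $\delta<\alpha$ for exposed $\delta$ by induction on $\ell\delta$.

IH gives $F(\delta)<\alpha$. If $\delta$ is not a $\psi$-term, (O2) applies.
Let $\delta=\psi^{g}_{\sigma}(b)$. Then $S(\delta)\subset\cH_{b}(\alpha)$ by (\ref{eq:H1}).
Moreover $S(\alpha)\not\subset\cH_{b}(\delta)$, since otherwise the exposed term $\delta$ would itself be in $\cH_{b}(\delta)$.
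So (ii) applies if $b<a$, and (iii) if $b>a$.

Let $b=a$. If $\sigma>\pi$, then $\pi\notin\cH_{b}(\delta)$ by Proposition \ref{prp:psi}.\ref{psi1}, and (iv) applies.
If $\sigma=\pi$, then $\pi,a\in\cH_{b}(\delta)$, and (vi) applies.
If $\sigma<\pi$, then $\sigma\in\cH_{a}(\alpha)\cap\pi$. The proof of Proposition \ref{prp:psi}.\ref{psi1} uses only (O2) and (O3), so it gives $\sigma<\alpha$, and (i) applies.
\eprf

\section{Wellfoundedness proof with a saturated set}\label{sec:wf}
Up to the proof of Theorem \ref{th:wf} we argue in $\ACA$, with $N$ as a variable.
$X,Y,Z$ denote subsets of $OT_{N}$.

\subsection{Sets $\cC^{\alpha}(X)$ and $\cG(X)$}

\begin{definition}{\rm
\begin{enumerate}
\item $\alpha\in\cC^{\delta}(X)$ iff either $\alpha\in X\cap\delta$, or $S(\alpha)\subset\cC^{\delta}(X)$ and, in case $\alpha$ is a $\psi$-term, $pd(\alpha)>\delta$.
\item $\cG(X)=\{\alpha:\alpha\in\cC^{\alpha}(X)\ \&\ \cC^{\alpha}(X)\cap\alpha\subset X\}$.
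\end{enumerate}}
\end{definition}
The set $\cC^{\delta}(X)$ is computable from $X$, and $\cG(X)$ is $\Pi^{0}_{1}$ in $X$.
Whether $\alpha\in\cG(X)$ depends only on $X\cap\alpha$. We refer to this as \emph{locality}.

\begin{proposition}\label{prp:C}
Let $X\subset\cG(X)$, and write $\cC^{\alpha}$ for $\cC^{\alpha}(X)$.
\begin{enumerate}
\item\label{C1} $\cC^{\beta}\subset\cC^{\alpha}$ for $\alpha\leq\beta$, and $X\subset\cC^{\alpha}$ for every $\alpha$.
\item\label{C2} $F(\delta)\subset X$ for $\delta\in\cG(X)$, and $F_{\alpha}(\gamma)\subset X$ for $\gamma\in X$ and every $\alpha$.
\item\label{C3} If $\eta\leq\pi$ and $F_{\pi}(\gamma)\subset X\cap\eta$, then $\gamma\in\cC^{\eta}$.
\end{enumerate}
\end{proposition}
\bprf
\ref{C1}. We show $\gamma\in\cC^{\beta}\Rightarrow\gamma\in\cC^{\alpha}$ for all $\beta\geq\alpha$ by induction on $\ell\gamma$.
The case $\gamma\in X\cap\alpha$ is trivial.
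If $\gamma\in X\cap[\alpha,\beta)$, then $\gamma\in\cC^{\gamma}$, and we replace $\beta$ by $\gamma$.
So we may assume that $\gamma$ enters $\cC^{\beta}$ by the second alternative, and IH applies to $S(\gamma)$.
The second claim follows, since $\gamma\in\cC^{\gamma}$ for $\gamma\in X$.

\ref{C2}. It suffices to show $F_{\alpha}(\gamma)\subset X$ whenever $\alpha\leq\delta\in\cG(X)$ and $\gamma\in\cC^{\delta}$. We use induction on $\ell\gamma$.
If $\gamma<\delta$, then $\gamma\in X$. In this case we are done when $\gamma<\alpha$, and otherwise we replace $\delta$ by $\gamma$.
So let $\gamma\geq\delta$. Then $S(\gamma)\subset\cC^{\delta}$, and IH applies.

\ref{C3}. This follows by induction on $\ell\gamma$, since a $\psi$-term $\gamma\geq\pi$ has $pd(\gamma)>\eta$.
\eprf

\begin{lemma}\label{lem:closure}
Let $\lambda\in\{0,\mS\}$, and let $Z\subset\cG(Z)$ be a well ordered set such that each member of $\cG(Z)\setminus Z$ is a $\psi$-term below $\lambda$.
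Call $\alpha$ {\rm ready} if $S(\alpha)\subset Z$ and $\alpha$ is not a $\psi$-term below $\lambda$.
Then every ready term is in $Z$, and $K(f)\subset Z$ implies $o(f)\in Z$.
\end{lemma}
\bprf
Define a relation $\ll$ by arranging the ready terms in four successive blocks:
\begin{enumerate}
\item $0$ and the sums, ordered by $<$;
\item the terms $\varphi\beta\gamma$, ordered lexicographically by $(\beta,\gamma)$;
\item the $\Omega$-terms, ordered by $<$;
\item the terms $\psi^{f}_{\pi}(a)$, ordered lexicographically by $(a,o(f))$.
\end{enumerate}
We claim that a ready term $\alpha$ is in $Z$ if all ready terms $\ll\alpha$ are.

The lemma follows from this claim.
The first three blocks are well ordered by (O1), because $\ACA$ proves that $\omega^{Z}$ is well ordered. Hence they are contained in $Z$.
By Proposition \ref{prp:C}.\ref{C2}, $Z$ contains the strongly critical components of its members. So $K(f)\subset Z$ implies $o(f)\in Z$ by (O4).
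Therefore the fourth block is wellfounded too, and it is contained in $Z$.

To prove the claim, write $\cC^{\alpha}=\cC^{\alpha}(Z)$.
Proposition \ref{prp:C} yields $\alpha\in\cC^{\alpha}$ and $F(\alpha)\subset Z$.
It suffices to show $\alpha\in\cG(Z)$.
If this fails, take a shortest $\beta\in\cC^{\alpha}\cap\alpha$ outside $Z$.
Then $S(\beta)\subset\cC^{\alpha}$, and $pd(\beta)>\alpha$ if $\beta$ is a $\psi$-term.
If $\beta<\delta\in Z\cap\alpha$, we would have $\beta\in\cC^{\delta}\cap\delta\subset Z$. Hence $F(\alpha)<\beta<\alpha$.
We obtain a contradiction by showing that $\beta$ is ready and $\beta\ll\alpha$.

\smallskip\noindent{\bf Case 1}. $\beta$ is not a $\psi$-term.
Then $S(\beta)\subset\cC^{\alpha}\cap\alpha$, so $\beta$ is ready by minimality.
If $\alpha$ is in block 3 or 4, then clearly $\beta\ll\alpha$.
Otherwise $S(\alpha)<\beta<\alpha$.
For a sum $\alpha$ this makes $\beta$ a sum.
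For $\alpha=\varphi\alpha_{0}\alpha_{1}$ it makes $\beta$ a sum, or a term $\varphi\beta_{0}\beta_{1}$ with $(\beta_{0},\beta_{1})$ lexicographically below $(\alpha_{0},\alpha_{1})$.

\smallskip\noindent{\bf Case 2}. $\beta$ is a $\psi$-term.
By (O2) and $F(\alpha)<\beta<\alpha<pd(\beta)$, the term $\alpha$ is a $\psi$-term, say with argument $a$.
Thus $\lambda\leq\alpha<pd(\beta)$, and $\lambda\leq\beta$ by (O2).
In view of Proposition \ref{prp:psi}.\ref{psi3}, it remains to show that every $\gamma\in\cC^{\alpha}\cap\cH_{a}(\alpha)$ shorter than $\beta$ is in $Z$.

We use induction on $\ell\gamma$.
If $\gamma<\alpha$, the minimality of $\beta$ applies.
If $\gamma\geq\alpha$, then $S(\gamma)\subset\cC^{\alpha}\cap\cH_{a}(\alpha)$, and $\gamma$ is ready by IH.
Either $\gamma$ is not a $\psi$-term or its argument is below $a$. Hence $\gamma\ll\alpha$ and $\gamma\in Z$.
\eprf

\subsection{Saturated sets}

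\begin{definition}{\rm
Put $D(X)=(\cG(X)\cap\mS)\setminus X$.
A set $X\subset\mS$ is \emph{good} if it is well ordered and is an initial segment of $\cG(X)$.
A good set $X$ is \emph{saturated} if $D(X)$ has no least element.}
\end{definition}

\begin{lemma}\label{lem:chain}
If $X$ is good and $\gamma<\eta$ are both in $D(X)$, then $\gamma\prec\eta$.
\end{lemma}
\bprf
We have $X<\gamma$.
Let $\tau$ be the last term below $\eta$ in the finite increasing sequence $\gamma,pd(\gamma),pd(pd(\gamma)),\ldots$.
By Propositions \ref{prp:psi}.\ref{psi2} and \ref{prp:C}.\ref{C2}, $F(\tau)\subset F(\gamma)\subset X=X\cap\eta$.

If $\tau$ is not a $\psi$-term, then $S(\tau)=F(\tau)$, and so $\tau\in\cC^{\eta}(X)$.
If $\pi=pd(\tau)>\eta$, then $F_{\pi}(S(\tau))=F(\tau)$, and again $\tau\in\cC^{\eta}(X)$ by Proposition \ref{prp:C}.\ref{C3}.
In both cases $\eta\in\cG(X)$ yields $\tau\in X$, contradicting $X<\gamma\leq\tau$.
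Therefore $pd(\tau)=\eta$.
\eprf

Let $\mS_{N+1}=\infty$ be a symbol above all terms.

\begin{definition}{\rm
Let $n\leq N+1$. An \emph{$n$-extension} of a good set $X$ is a well ordered set $Z\subset\mS_{n}$ such that $Z\cap\mS=X$, and $Z$ agrees with $\cG(Z)$ on $[\mS,\mS_{n})$.}
\end{definition}
The set $X$ is a $0$-extension of itself.
Two $n$-extensions of $X$ are equal, since locality excludes a least element of their symmetric difference.

\begin{proposition}\label{prp:ext}
Let $Z$ be an $n$-extension of $X$ with $n\leq N$. Put $C=\cC^{\mS_{n}}(Z)$ and $L=C\cap[\mS_{n},\mS_{n+1})$. If
\[
Z'=Z\cup\{\alpha\in L: C\cap\mS_{n}\subset Z\ \&\ Wo[L\cap\alpha]\}
\]
exists as a set, then it is an $(n+1)$-extension of $X$.
\end{proposition}
\bprf
$Z'$ is well ordered.
Let $\mS_{n}\leq\alpha<\mS_{n+1}$.
There is no regular term in $(\mS_{n},\alpha]$, and $Z\subset Z'\cap\alpha\subset C$. Hence $\cC^{\alpha}(Z')=C$.
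So $\alpha\in\cG(Z')$ iff $\alpha\in C$ and $C\cap\alpha\subset Z'$, which holds iff $\alpha\in Z'$.
Below $\mS_{n}$ we use locality.
\eprf

\begin{lemma}\label{lem:main}
If some saturated set has an $(N+1)$-extension, then $Wo[OT_{N}]$.
\end{lemma}
\bprf
Let $Z$ be an $(N+1)$-extension of a saturated set $\cW$, and put $D=D(\cW)$.
By locality, $Z\subset\cG(Z)$ and $\cG(Z)\setminus Z=D$.

Let $\eta\in D$. There are $\gamma'<\gamma<\eta$ in $D$, and $\gamma'\prec\gamma\prec\eta$ by Lemma \ref{lem:chain}.
So $\gamma$ is a regular $\psi$-term. As $\eta<\mS$, every term on the $pd$-chain from $\gamma$ to $\eta$ is a regular $\psi$-term as well.
Thus $D$ consists of regular $\psi$-terms below $\mS$, and Lemma \ref{lem:closure} applies with $\lambda=\mS$.
By induction on $\ell\xi$ it yields
\begin{equation}\label{eq:above}
F_{\mS}(\xi)\subset Z\ \Rightarrow\ \xi\in Z .
\end{equation}

Suppose $\eta\in D$, and consider any $\gamma\in D\cap\eta$, with degree $f$.
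Since $pd(\gamma)\leq\eta<\mS$, the restriction (\ref{eq:restr}) applies to $\gamma$.
By (\ref{eq:H3}) and Proposition \ref{prp:C}.\ref{C2} we get $F_{\mS}(K(f))\subset F(\gamma)\subset Z$.
Hence $K(f)\subset Z$ by (\ref{eq:above}), and $o(f)\in Z$.
By Lemma \ref{lem:chain} and (O4), the map $\gamma\mapsto o(m(\gamma))$ is therefore a strictly increasing map from $D\cap\eta$ into the well ordered set $Z$.
It follows that $D$ has a least element, contrary to saturation.

So $D=\emptyset$, and Lemma \ref{lem:closure} applies with $\lambda=0$.
By induction on length, every term is in $Z$.
\eprf

\subsection{Wellfoundedness proof concluded}

\noindent{\it Proof} of Theorem \ref{th:wf}.\ref{wf1}.
Let $X\neq Y$ be good, and let $\alpha$ be the least element of their symmetric difference, say $\alpha\in X$.
By locality $\alpha\in D(Y)$. Hence $Y=X\cap\alpha$, and $\alpha$ is the least element of $D(Y)$.
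So the good sets are linearly ordered by end extension, and at most one of them is saturated.

Being good is a $\Pi^{1}_{1}$-property, so the union $\cW$ of all good sets exists by $\SCA$.
It is good by locality.
If $D(\cW)$ had a least element $\alpha$, then $\cW\cup\{\alpha\}$ would be good. So $\cW$ is saturated.

Let $\Phi(N,n,Z)$ be the $\Pi^{1}_{1}$-formula saying that $Z\cap\mS$ is saturated and $Z$ is an $n$-extension of it.
At most one $Z$ satisfies it.
Suppose $\Phi(N,n,Z)$ and $n\leq N$.
The set $Z'$ of Proposition \ref{prp:ext} is given by a $\Pi^{1}_{1}$-formula $\chi(\alpha,Z)$, and therefore also by $\exists Y[\Phi(N,n,Y)\land\chi(\alpha,Y)]$.
This is a $\Sigma^{1}_{2}$-formula without set parameters, so $Z'$ exists.
The set $\{n:\exists Z\,\Phi(N,n,Z)\}$ exists for the same reason, and by set induction it contains $N+1$.
Lemma \ref{lem:main} finishes the proof.
\eprf

\noindent{\it Proof} of Theorem \ref{th:wf}.\ref{wf2}.
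Let $\cA(X,\alpha)$ be the $\Pi^{0}_{2}$-formula saying that $\alpha$ is the least element of $D(X)$. Take $I$ and $\sqsubseteq$ from ${\rm ID}(\cA)$.
Each $\alpha\in I$ is the least element of $D(I_{\alpha})$, so $\sqsubset$ is a well ordering of $I$.

We check that it agrees with $<$.
Otherwise take the $\sqsubset$-least $\alpha$ for which there is a $\beta\sqsubset\alpha$ with $\beta>\alpha$.
The two orders agree on $I_{\alpha}$, so $I_{\beta}\cap\alpha=I_{\alpha}\cap\alpha$.
By locality $\alpha\in D(I_{\beta})$, contradicting $\beta=\min D(I_{\beta})$.

Thus $I_{\alpha}=I\cap\alpha$, and $I$ is good by locality. It is saturated because $\cA(I)\subset I$.
Now $N+1$ applications of $\Pi^{1}_{1}$-comprehension and Proposition \ref{prp:ext} give an $(N+1)$-extension, and Lemma \ref{lem:main} applies.
\eprf

\noindent{\it Proof} of Theorem \ref{th:wf}.\ref{wf3}.
$\KPP$ proves $\Pi^{1}_{1}$-comprehension and induction for all formulas. So the preceding proof becomes uniform in $N$ once we have ${\rm ID}(\cA)$.

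Define the stages $J^{\alpha}$ by $\Sigma$-recursion, and let $J^{\infty}$ be their union, a $\Sigma_{1}$-class.
As in (\ref{eq:pi3}), $\cA(J^{\infty},m)$ is a $\Pi_{3}$-statement.
If it holds, it reflects to an admissible set, of height $\rho$ say, and then $m\in J^{\rho}$.
Hence $\forall m[\cA(J^{\infty},m)\to m\in J^{\infty}]$.
This statement is $\Pi_{4}$, so it too reflects to an admissible set, of height $\rho'$ say.
The set $J^{<\rho'}$, ordered by stages, witnesses ${\rm ID}(\cA)$.
\eprf

\section{The converse bound}\label{sec:up}
In this section we prove Theorem \ref{th:up}. We argue in ordinary set theory, where each $OT_{N}$ is now known to be well ordered.

\subsection{A theory of ordinals}
Fix a $\Pi^{0}_{2}$-operator $\cA$ without parameters.
We define a two-sorted first order theory ${\sf O}$, similar to the theories $\Phi$-Fix of \cite{nonmon2}.
The number sort has the language of arithmetic with a unary predicate $U$.
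The ordinal sort has $=$, $<$, constants $\mS=\mS_{0},\mS_{1},\ldots$, and bounded quantifiers as additional primitive symbols.
There is also a binary predicate $m\in J^{\alpha}$.
Formulas are in negation normal form, and $k(A)$ is the set of ordinal constants in $A$.

A \emph{$\sigma$-formula} is one in which all ordinal quantifiers are bounded, all constants are $\leq\sigma$, and $\sigma$ occurs only as the bound of a quantifier.
Number quantifiers are unrestricted.
We use the following classes of $\sigma$-formulas.
\begin{itemize}
\item $\Sigma(\sigma)$: $\sigma$ bounds only existential quantifiers. $\Pi(\sigma)$ is the dual class.
\item $\Sigma_{2}(\sigma)$: the formulas $B$ and $\exists\alpha<\sigma\,B$ with $B\in\Pi(\sigma)$. $\Pi_{2}(\sigma)$ is the dual class.
\item $\Pi_{3}(\sigma)$: the formulas $\forall x\,B$ with $B\in\Sigma_{2}(\sigma)$ and $x$ a number variable.
\end{itemize}
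$A^{(\rho,\sigma)}$ results from $A$ by replacing the bound $\sigma$ by $\rho$.

Put $I=J^{<\mS}$, and let $k\sqsubseteq m$ mean that $k,m\in I$ and $\forall\alpha<\mS\,(m\in J^{\alpha}\to k\in J^{\leq\alpha})$. Further put
\[
P_{k}^{<\alpha}=\{m:\exists\beta<\alpha\,(\mS_{k}\leq\beta\land m\in J^{\beta})\},\qquad P_{k}=P_{k}^{<\mS_{k+1}},
\]
$Y_{0}=U\oplus I\oplus{\sqsubseteq}$ and $Y_{k+1}=Y_{k}\oplus P_{k}$.
Let $R^{k}_{e}$ be the $e$-th binary relation that is $\Sigma^{0}_{1}$ in $Y_{k}$, and let
\[
\cB_{k}(X,(e,x)):\Leftrightarrow\forall y\,[y\,R^{k}_{e}\,x\to(e,y)\in X].
\]
The axioms of ${\sf O}$ are as follows.
\begin{description}
\item[(A1)] The axioms of arithmetic, of equality and of the bounded quantifiers. The relation $<$ is a linear order, $\mS_{0}$ is not its least element, and $\mS_{k}<\mS_{k+1}$. Induction on numbers and on ordinals holds for all formulas.
\item[(A2)] $m\in J^{\alpha}\leftrightarrow\cA(J^{<\alpha},m)$ for $\alpha<\mS$, and $m\in J^{\alpha}\leftrightarrow\cB_{k}(P_{k}^{<\alpha},m)$ for $\mS_{k}\leq\alpha<\mS_{k+1}$.
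\item[(A3)] $A\to\exists\rho<\sigma\,A^{(\rho,\sigma)}$, where $A$ has no free ordinal variable, and either $\sigma=\mS$ and $A\in\Pi_{3}(\sigma)$, or $\sigma=\mS_{k+1}$ and $A\in\Sigma(\sigma)$.
\end{description}
Let $TI[\lhd,U]$ be the arithmetical sentence expressing induction along $\lhd$ for $U$.

\begin{lemma}\label{lem:O}
If $\ID+\PCA\vdash Wo[\lhd]$, then ${\sf O}\vdash TI[\lhd,U]$ for a suitable $\cA$.
\end{lemma}
\bprf
The proof of $Wo[\lhd]$ uses finitely many operators $\cA_{i}(p,X,m)$ with number parameter $p$.
Let $\cA$ act as $\cA_{i}(p,\cdot,\cdot)$ on the column with index $(i,p)$.
Restricting the prewellordering to a column shows that ${\rm ID}(\cA)$ implies each ${\rm ID}(\cA_{i})$.

Take any model of ${\sf O}$.
By (\ref{eq:pi3}) and (A3), $\cA(I,m)$ implies $\cA(J^{<\rho},m)$ for some $\rho<\mS$. Hence $\cA(I)\subset I$.
Similarly, reflecting the formula $\cB_{k}(P_{k},m)\land\exists\beta<\mS_{k+1}\,(\mS_{k}\leq\beta)$ shows $\cB_{k}(P_{k})\subset P_{k}$.

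Let $\mathcal{S}$ consist of the sets that are $\Delta^{0}_{1}$ in some $Y_{k}$.
With the number sort, $\mathcal{S}$ forms a model of ${\rm RCA}_{0}$ in which $(I,\sqsubseteq)$ witnesses ${\rm ID}(\cA)$.
Given a sequence of trees in $\mathcal{S}$, choose $k,e$ such that $y\,R^{k}_{e}\,x$ says that $y$ is an immediate successor of $x$ in their disjoint union.
If $(e,x)\in P_{k}$, then no path in $\mathcal{S}$ passes through $x$, by induction on ordinals.
If $(e,x)\notin P_{k}$, then by the closure of $P_{k}$ we can repeatedly choose the least successor $y$ with $(e,y)\notin P_{k}$. This gives a path computable from $Y_{k+1}$.

So $\mathcal{S}$ contains the set of indices of those trees which have a path, and $\PCA$ holds by \cite[Lemma VI.1.1]{Simpson}.
Therefore $Wo[\lhd]$ holds, and so does $TI[\lhd,U]$, as $U\in\mathcal{S}$.
The completeness theorem yields the lemma.
\eprf

\subsection{Operator controlled derivations}
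Fix $N$. A \emph{sentence} is now a closed formula with bounded ordinal quantifiers whose ordinal constants are terms of $OT_{N}\cap\mK$.
Closed number terms are identified with their values.

Each sentence $A$ other than a $U$-literal is regarded as a disjunction or a conjunction of components $A_{\iota}$.
For connectives and quantifiers the components are the obvious ones.
A true literal of arithmetic, or of the order of $OT_{N}$, is an empty conjunction.
The sentence $m\in J^{\beta}$ is a disjunction with one component, the corresponding right-hand side of (A2).
Negations are treated dually.
Put $k(\iota)=\{\iota\}$ if $\iota$ is the value of an ordinal quantifier, and $k(\iota)=\emptyset$ otherwise.
The classes $\Sigma(\sigma)$ and $\Sigma_{2}(\sigma)$ are closed under components.

Let $l$ exceed the logical depth of the right-hand sides in (A2) for $k<N$.
For $\beta=\max(k(A)\cup\{0\})$ put $\rk(A)=\omega\beta+1+d$. Here $d$ is the logical depth of $A$, computed by giving depth $l$ to the literals $t\in J^{\beta}$, $t\notin J^{\beta}$ and depth $0$ to all other literals.
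The component of $m\in J^{\beta}$ has constants $\leq\beta$ and contains $J$ only with bound variables as superscripts. Hence $\rk(A_{\iota})<\rk(A)$ in all cases.
We also have $k(A)<\rk(A)$, and for strongly critical $\sigma$,
\[
k(A)<\sigma\ \Leftrightarrow\ \rk(A)<\sigma\ \Leftrightarrow\ \rk(A)<\sigma+1 .
\]

For finite $\Theta\subset OT_{N}$ let
\[
\cH_{\gamma}[\Theta]=\bigcap\{\cH_{b}(\beta):\gamma\leq b,\ \Theta\subset\cH_{b}(\beta)\}.
\]
This set contains $\Theta$ and the constants. It is closed under $+$, $\varphi$, $\alpha\mapsto\omega\alpha$, the natural sum $\#$, and the formation of the $\psi$-terms in (O5)(a)--(c) with argument below $\gamma$.

\begin{definition}{\rm
Let $\gamma,a,c<\mK$, and let $\Gamma$ be a finite set of sentences.
$(\gamma,\Theta)\vdash^{a}_{c}\Gamma$ holds if $\{a\}\cup k(\Gamma)\subset\cH_{\gamma}[\Theta]$ and one of the following applies, with $a_{0},a_{\iota}<a$.
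\begin{description}
\item[(Ax)] $U(m),\neg U(m)\in\Gamma$ for some $m$.
\item[$(\bigvee)$] $A\in\Gamma$ is a disjunction, and $(\gamma,\Theta)\vdash^{a_{0}}_{c}\Gamma,A_{\iota}$ for some $\iota$ with $k(\iota)\subset\cH_{\gamma}[\Theta]$.
\item[$(\bigwedge)$] $A\in\Gamma$ is a conjunction, and $(\gamma,\Theta\cup k(\iota))\vdash^{a_{\iota}}_{c}\Gamma,A_{\iota}$ for every $\iota$.
\item[(cut)] $(\gamma,\Theta)\vdash^{a_{0}}_{c}\Gamma,C$ and $(\gamma,\Theta)\vdash^{a_{0}}_{c}\Gamma,\neg C$, where $\rk(C)<c$.
\item[$({\rm rfl}_{\sigma})$] $\sigma\in\cH_{\gamma}[\Theta]\cap c$, and for a finite set $\Delta$ and a set $R\subset\sigma$,
\begin{align*}
(\gamma,\Theta)&\vdash^{a_{0}}_{c}\Gamma,A&&\mbox{for each }A\in\Delta,\\
(\gamma,\Theta\cup\{\rho\})&\vdash^{a_{0}}_{c}\Gamma,\neg\Delta^{(\rho,\sigma)}&&\mbox{for each }\rho\in R.
\end{align*}
Here $\neg\Delta^{(\rho,\sigma)}=\{\neg A^{(\rho,\sigma)}:A\in\Delta\}$, and one of the following holds.
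\begin{enumerate}
\item[(r1)] $\sigma=\mS$, $\Delta=\{A\}$ with $A\in\Pi_{3}(\mS)$, and $R=\sigma$.
\item[(r2)] $\sigma=\mS_{k}$ with $0<k<N$, $\Delta\subset\Pi_{2}(\sigma)$, and $R=\sigma$.
\item[(r3)] $m(\sigma)=\dg{\xi}$, $\Delta\subset\Pi_{2}(\sigma)$, and $R=\{\rho>\eta:pd(\rho)=\sigma,\ m(\rho)=\dg{\zeta}\}$, for some $\zeta,\eta\in\cH_{\gamma}[\Theta]$ with $0<\zeta<\xi$, $F_{\mS}(\zeta)<\sigma$ and $\eta<\sigma$.
\end{enumerate}
\end{description}}
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item {\rm (Weakening)} Suppose $(\gamma,\Theta)\vdash^{a}_{c}\Gamma$, $\gamma\leq\gamma'$, $a\leq a'$, $c\leq c'$ and $\Theta\cup\{a'\}\cup k(\Gamma')\subset\cH_{\gamma'}[\Theta']$. Then $(\gamma',\Theta')\vdash^{a'}_{c'}\Gamma,\Gamma'$.
\item {\rm (Tautology)} $(0,k(A))\vdash^{2\rk(A)}_{0}\neg A,A$.
\item {\rm (Inversion)} If $A$ is a conjunction and $(\gamma,\Theta)\vdash^{a}_{c}\Gamma,A$, then $(\gamma,\Theta\cup k(\iota))\vdash^{a}_{c}\Gamma,A_{\iota}$ for every $\iota$.
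\item {\rm (Reduction)} Let $C$ be a disjunction or $U(m)$, with $\rk(C)\leq c$. If $(\gamma,\Theta)\vdash^{a}_{c}\Gamma,\neg C$ and $(\gamma,\Theta)\vdash^{b}_{c}\Gamma,C$, then $(\gamma,\Theta)\vdash^{a+b}_{c}\Gamma$.
\end{enumerate}
\end{lemma}
\bprf
These are the usual inductions \cite{B92}, on $a$, $\rk(A)$, $a$ and $b$, respectively.
The rules $({\rm rfl}_{\sigma})$ have no principal formula, so they are simply reapplied after IH.
In the principal case of Reduction the premise is $\Gamma,C,C_{\iota}$ with $k(\iota)\subset\cH_{\gamma}[\Theta]$.
IH gives $\Gamma,C_{\iota}$, Inversion and Weakening give $\Gamma,\neg C_{\iota}$, and we cut on $C_{\iota}$.
\eprf
Weakening will often be used without mention.

\begin{lemma}[Embedding]\label{lem:embed}
If ${\sf O}\vdash TI[\lhd,U]$, then for some $N$ we have $(0,\emptyset)\vdash^{c}_{c}TI[\lhd,U]$ with $c=\omega^{\mS_{N-1}+1}$.
\end{lemma}
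\bprf
Choose $N$ so that the proof contains only constants $\mS_{k}$ with $k<N$, and put $s=\mS_{N-1}$.
Read the unbounded ordinal quantifiers as bounded by $s+1$.
We show that for each formula of the proof there is a $j<\omega$ such that $(0,\Theta)\vdash^{s\cdot j}_{c}B$ for each of its closed instances $B$, where $\Theta\subset s+1$ is the set of terms substituted.

The tautologies needed have height below $s\cdot2$.
The logical axioms, (A2), and the axioms in (A1) other than induction follow from tautologies and true literals in finitely many steps.
Let $Prg$ say that a formula $A$ is progressive.
Induction on $\iota\leq s$ gives $(0,\Theta\cup\{\iota\})\vdash^{s\cdot2+\omega\iota+\omega}_{0}\neg Prg,A(\iota)$, which yields induction on ordinals.
Induction on numbers is treated in the same way.

For (A3) apply $({\rm rfl}_{\sigma})$ with $\Delta=\{A\}$ and $\Gamma=\{\neg A,\exists\rho<\sigma\,A^{(\rho,\sigma)}\}$.
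The first premise is a tautology, and the others follow from tautologies by $(\bigvee)$.
The logical rules are handled by (cut), Inversion and $(\bigwedge)$.
\eprf

\subsection{Eliminating cuts and reflections}

\begin{lemma}[Bounding]\label{lem:bound}
Let $\sigma$ be strongly critical, $\Gamma\cup\Lambda\subset\Sigma(\sigma)$ and $(\gamma,\Theta)\vdash^{a}_{\sigma}\Gamma,\Lambda$.
Suppose $\rho<\sigma$, $\Theta\subset\cH_{\gamma}(\rho)$ and $\cH_{\gamma}(\rho)\cap\sigma\subset\rho$.
Then $(\gamma,\Theta\cup\{\rho\})\vdash^{a}_{\sigma}\Gamma,\Lambda^{(\rho,\sigma)}$.
\end{lemma}
\bprf
We use induction on $a$. Note that $\cH_{\gamma}[\Theta]\cap\sigma\subset\rho$.
A term added to $\Theta$ in a premise is smaller than a member of $\cH_{\gamma}[\Theta]\cap\sigma$, namely the bound of a universal quantifier or the index $\tau<\sigma$ of a rule $({\rm rfl}_{\tau})$.
So the hypothesis on $\Theta$ passes to the premises.
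The formulas introduced in the premises of (cut) and $({\rm rfl}_{\tau})$ have constants below $\sigma$, and we add them to $\Gamma$.
The witness of a quantifier $\exists\alpha<\sigma$ lies in $\cH_{\gamma}[\Theta]\cap\sigma$, so it is also a witness for $\exists\alpha<\rho$.
Thus the last inference can be repeated after IH.
\eprf

\begin{definition}{\rm
$(\gamma,\Theta)$ is \emph{$\mu$-guarded} if $\gamma\in\cH_{\gamma}[\Theta]\cap\cH_{\gamma}(\mu)$, and $\Theta\subset\cH_{b}(\beta)$ holds whenever $\gamma\leq b$, $\gamma\in\cH_{b}(\beta)$ and $\cH_{b}(\beta)\cap\mu\subset\beta$.}
\end{definition}

\begin{proposition}\label{prp:guard}
Let $(\gamma,\Theta)$ be $\mu$-guarded, and $\mu\leq\nu$.
\begin{enumerate}
\item\label{g0} $\cH_{\gamma}[\Theta]\subset\cH_{\gamma}(\mu)$.
\item\label{g1} $(\gamma\#x,\Theta)$ is $\nu$-guarded for $x\in\cH_{\gamma}[\Theta]$.
\item\label{g2} $(\gamma\#\iota,\Theta\cup\{\iota\})$ is $\nu$-guarded for $\iota<\nu$.
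\item\label{g3} $(\gamma,\Theta\cup\{\iota\})$ is $\mu$-guarded if $\iota<\delta\in\cH_{\gamma}[\Theta]\cap\mu$.
\end{enumerate}
\end{proposition}
\bprf
For \ref{g0} take $b=\gamma$ and $\beta=\mu$.
Parts \ref{g1} and \ref{g2} hold because a hull contains $\gamma\#x$ iff it contains $\gamma$ and $x$.
For \ref{g3}, any $b,\beta$ as in the definition satisfy $\delta\in\cH_{b}(\beta)\cap\mu\subset\beta$, and so $\iota<\beta$.
\eprf

\begin{lemma}[Elimination]\label{lem:elim}
Let $(\gamma,\Theta)$ be $\mu$-guarded, $\mu\leq c\in\cH_{\gamma}[\Theta]$, $\mS\notin[\mu,c)$ and $\Gamma\subset\Sigma(\mu)$.
If $(\gamma,\Theta)\vdash^{a}_{c}\Gamma$, then $(\gamma\#\hat{a},\Theta)\vdash^{\hat{a}}_{\mu}\Gamma$, where $\hat{a}=\varphi ca$.
\end{lemma}
\bprf
We use main induction on $c$ and subsidiary induction on $a$, for all $\gamma,\Theta,\mu,\Gamma$ simultaneously.
The term $\hat{a}$ is additively principal, $c\leq\hat{a}$, and $\varphi ry<\hat{a}$ for $r<c$ and $y<\hat{a}$.
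Hence, by MIH and Proposition \ref{prp:guard}.\ref{g1}, it suffices to find $r\in[\mu,c)$ and $x,y<\hat{a}$, all three in $\cH_{\gamma}[\Theta]$, such that
\begin{equation}\label{eq:goal}
(\gamma\#x,\Theta)\vdash^{y}_{r}\Gamma .
\end{equation}
We use this in Cases 2 and 3.

\smallskip\noindent{\bf Case 1}. The last inference is (Ax), $(\bigvee)$, $(\bigwedge)$, a cut of rank $<\mu$, or $({\rm rfl}_{\sigma})$ with $\sigma<\mu$.
The premises are contained in $\Sigma(\mu)$, and they are $\mu$-guarded by Proposition \ref{prp:guard}.\ref{g3}.
Apply SIH and repeat the inference.

\smallskip\noindent{\bf Case 2}. The last inference is a cut on $C$ with $r=\rk(C)\geq\mu$.
Then $r\in\cH_{\gamma}[\Theta]$, and both premises are contained in $\Sigma(r)$.
Apply SIH to them with $r$ in place of $\mu$.
Reduction then gives (\ref{eq:goal}) with $x=\hat{a}_{0}$ and $y=\hat{a}_{0}+\hat{a}_{0}$.

\smallskip\noindent{\bf Case 3}. The last inference is $({\rm rfl}_{\sigma})$ with $\mu\leq\sigma<c$.
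As $\sigma\neq\mS$, it is of type (r2) or (r3).
Put $b=\gamma\#\hat{a}_{0}\#\sigma$. Let $\rho=\psi_{\sigma}(b)$ for (r2), and $\rho=\psi^{\dg{\zeta}}_{\sigma}(b)$ for (r3).
We have $S(\rho)\subset\cH_{\gamma}[\Theta]\subset\cH_{\gamma}(\mu)\subset\cH_{b}(\sigma)$.
So $\rho$ is a term by Proposition \ref{prp:exist}, and $\rho\in\cH_{b+1}[\Theta]$.

Since $b\in\cH_{b}(\rho)$, we have $\gamma\in\cH_{b}(\rho)$. Also $\cH_{b}(\rho)\cap\sigma\subset\rho$.
Guardedness therefore yields $\Theta\subset\cH_{b}(\rho)$.
For (r3) it follows that $\eta<\rho$. Thus $\rho\in R$ in both cases.

Let $A\equiv\forall\alpha<\sigma\,B(\alpha)$ be in $\Delta$, and let $\iota<\rho$.
Inversion gives $(\gamma\#\iota,\Theta\cup\{\iota\})\vdash^{a_{0}}_{c}\Gamma,B(\iota)$.
By Proposition \ref{prp:guard}.\ref{g2} we may apply SIH with $\sigma$ in place of $\mu$.
As $\gamma\#\iota\#\hat{a}_{0}<b$, this gives
\[
(b,\Theta\cup\{\iota\})\vdash^{\hat{a}_{0}}_{\sigma}\Gamma,B(\iota).
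\]
Lemma \ref{lem:bound} turns $B(\iota)$ into $B(\iota)^{(\rho,\sigma)}$, and Weakening and $(\bigwedge)$ yield
\begin{equation}\label{eq:left}
(b+1,\Theta)\vdash^{\hat{a}_{0}+1}_{\sigma}\Gamma,A^{(\rho,\sigma)} .
\end{equation}
For $A\in\Delta\cap\Sigma(\sigma)$ we get (\ref{eq:left}) in the same way, omitting Inversion and $(\bigwedge)$.

The premise for $\rho$ gives $(b+1,\Theta)\vdash^{a_{0}}_{c}\Gamma,\neg\Delta^{(\rho,\sigma)}$, and $(b+1,\Theta)$ is $\sigma$-guarded. By SIH,
\[
((b+1)\#\hat{a}_{0},\Theta)\vdash^{\hat{a}_{0}}_{\sigma}\Gamma,\neg\Delta^{(\rho,\sigma)} .
\]
Finitely many cuts with (\ref{eq:left}), all of rank below $\sigma$, give (\ref{eq:goal}) with $r=\sigma$, $x=\hat{a}_{0}\#\sigma\#1\#\hat{a}_{0}$ and $y=\hat{a}_{0}+\omega$.
\eprf

It remains to remove the rule $({\rm rfl}_{\mS})$.
Call a term $\pi$ with $m(\pi)=\dg{\xi}$ \emph{$\gamma$-closed} if its argument is at least $\gamma$ and $\cH_{\gamma}(\pi)\cap\mS\subset\pi$.

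Suppose $\pi$ is $\gamma$-closed and $\rho=\psi^{\dg{\zeta}}_{\pi}(b)$. Then $\rho$ is $\gamma$-closed as well.
Indeed, $\pi\in\cH_{b}(\rho)$ forces $b>\gamma$. Moreover $\cH_{\gamma}(\rho)\cap\mS\subset\cH_{\gamma}(\pi)\cap\mS\subset\pi$, and hence $\cH_{\gamma}(\rho)\cap\mS\subset\cH_{b}(\rho)\cap\pi\subset\rho$.

\begin{lemma}\label{lem:pi3}
Let $\Gamma\subset\Sigma_{2}(\mS)$ and $(\gamma,\Theta)\vdash^{a}_{\mS+1}\Gamma$.
Let $\pi$ be $\gamma$-closed, with $\Theta\subset\pi$, $m(\pi)=\dg{\xi}$ and $1+a\leq\xi$. Then
\[
(\gamma,\Theta\cup\{\pi\})\vdash^{\mS+\omega a}_{\pi+1}\Gamma^{(\pi,\mS)} .
\]
\end{lemma}
\bprf
We use induction on $a$, for all $\pi$ simultaneously. Note that $\cH_{\gamma}[\Theta]\cap\mS\subset\pi$.
So all witnesses, all constants other than $\mS$, all constants of cut formulas, and all indices $\sigma<\mS$ of rules $({\rm rfl}_{\sigma})$ in the last inference are below $\pi$.
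Unless this inference is $({\rm rfl}_{\mS})$, we repeat it after IH. For a quantifier $\forall\alpha<\mS$ we keep only the premises with $\iota<\pi$.

Let the last inference be $({\rm rfl}_{\mS})$, with $A\equiv\forall x\,B(x)$.
Put $\zeta=1+a_{0}<\xi$ and $\eta=\max(\Theta\cup\{0\})$.
Both are in $\cH_{\gamma}[\Theta]\subset\cH_{\gamma}(\pi)$, and $F_{\mS}(\zeta)<\pi$ by (\ref{eq:H2}).
Let $R$ be the set determined by $\pi,\zeta,\eta$ in (r3), and put $h=\mS+\omega a_{0}$.

Each $\rho\in R$ is $\gamma$-closed, and $\Theta\subset\rho$.
Apply Inversion to the premise $\Gamma,A$, then IH for $\rho$, and then $(\bigwedge)$. This gives
\[
(\gamma,\Theta\cup\{\rho\})\vdash^{h+1}_{\rho+1}\Gamma^{(\rho,\mS)},A^{(\rho,\mS)} .
\]
On the other hand, IH for $\pi$, applied to the premise with index $\rho$, gives
\[
(\gamma,\Theta\cup\{\rho,\pi\})\vdash^{h}_{\pi+1}\Gamma^{(\pi,\mS)},\neg A^{(\rho,\mS)} .
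\]
A cut yields $(\gamma,\Theta\cup\{\rho,\pi\})\vdash^{h+2}_{\pi+1}\Gamma^{(\pi,\mS)},\Gamma^{(\rho,\mS)}$.

Now let $\Delta=\{\neg C^{(\pi,\mS)}:C\in\Gamma\}$. Then $\Delta\subset\Pi_{2}(\pi)$ and $\neg\Delta^{(\rho,\pi)}=\Gamma^{(\rho,\mS)}$.
For $C\in\Delta$ the sequent $\Gamma^{(\pi,\mS)},C$ is a tautology, derivable with height below $\mS$.
So $({\rm rfl}_{\pi})$ applies, and $h+2<\mS+\omega a$.
\eprf

\subsection{Proof of the converse bound concluded}

\noindent{\it Proof} of Theorem \ref{th:up}.
Write $TI$ for $TI[\lhd,U]$.
By Lemmas \ref{lem:O} and \ref{lem:embed}, $(0,\emptyset)\vdash^{c}_{c}TI$ for some $N$ and $c=\omega^{\mS_{N-1}+1}$.
Lemma \ref{lem:elim} with $\mu=\mS+1$ yields $(\xi,\emptyset)\vdash^{\xi}_{\mS+1}TI$, where $\xi=\varphi cc<\mK$.

By Proposition \ref{prp:exist}, $\pi=\psi^{\dg{\xi}}_{\mS}(\xi)$ is a term. It is $\xi$-closed, and it belongs to $\cH_{\xi+1}[\emptyset]$.
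Since $1+\xi=\mS+\omega\xi=\xi$, Lemma \ref{lem:pi3} yields $(\xi+1,\emptyset)\vdash^{\xi}_{\pi+1}TI$.
Lemma \ref{lem:elim} with $\mu=0$ now gives
\[
(\gamma,\emptyset)\vdash^{a}_{0}TI,\qquad a=\varphi(\pi+1)\xi,\quad\gamma=(\xi+1)\#a\in\cH_{\gamma}(0).
\]

This is a cut-free derivation in $\omega$-logic consisting of arithmetical sentences.
The set $\Theta$ stays empty throughout, so all heights in it belong to $H=\cH_{\gamma}(0)\cap\mK$.
For $x\in H$, the expression $\psi_{\Omega}(\gamma\#x)$ is a term by Proposition \ref{prp:exist}.
For $x<y$ in $H$ we have
\[
\psi_{\Omega}(\gamma\#x)\in\cH_{\gamma\#y}(0)\cap\Omega\subset\psi_{\Omega}(\gamma\#y).
\]
So the height of the derivation is at most the order type $\lambda$ of $OT_{N}\cap\psi_{\Omega}(\gamma\#a)$.

By the boundedness theorem (see \cite{Pohlers}), a cut-free derivation of $TI[\lhd,U]$ of height $\lambda$ bounds the order type of $\lhd$ by $2^{\lambda}$.
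Since $OT_{N}\cap\Omega$ is closed under $+$ and $\varphi$, its order type is an epsilon number above $\lambda$, and hence above $2^{\lambda}$.
\eprf

\end{document}
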